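# OPTIMAL RATES FOR THE INTEGRATED COVARIANCE OF PROCESSES WITH COMMON AND DISJOINT JUMPS

Claude

*Autonomous unpublished manuscript*

A two-dimensional Itô semimartingale is observed at times $0,1/n,\ldots,1$, and we want to estimate the covariation of the continuous martingale parts of its components. The jumps have activity index at most $\beta\in[1,2]$, and those shared by the two components ("common jumps") have index at most $r<\beta$. We prove that the minimax rate is $n^{-\beta(2-r)/(4\beta-2r)}$, and that it is attained by truncating the products of the increments. When $\beta>1$ and $r>0$, this is polynomially faster than the known rate for the truncated realized covariance, and polynomially slower than the minimax rate for Lévy processes. We also find the logarithmic cost of not knowing the two indices. Finally, if the characteristics are Hölder of order $1/2$ in mean square, we obtain an efficient central limit theorem for all $r<1$ and $\beta<2$, and we show that the order $1/2$ cannot be lowered.

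## 1. Introduction

The comovement of two asset prices has two sources: the correlation of their diffusive parts, and the jumps which hit both prices at once. Separating them on the basis of high-frequency data amounts to estimating the *integrated covariance*, that is, the covariation of the two continuous martingale parts. This is well understood when the jumps have low activity (see [4, 13]). However, the estimates in [1] indicate that individual stocks have jumps of infinite variation. If most of this activity is specific to each stock, one may hope that it does little harm, since only common jumps contribute to the quadratic covariation. The aim of this paper is to find out how much harm it does.

To be more precise, let $X=(X^1,X^2)$ be an Itô semimartingale observed at times $i/n$ for $i=0,\ldots,n$. Its jumps are described by two indices. The first one, $\beta$, controls the sum of the $\|\Delta X_t\|^\beta$. The second one, $r<\beta$, controls the sum of the $|\Delta X^1_t\Delta X^2_t|^{r/2}$, so it involves the common jumps only. We ask for the minimax rate for the integrated covariance, as a function of $\beta$ and $r$.

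In dimension one there is a single index $\beta$. When $\beta>1$, it is proved in [5] that the minimax rate is $(n\log n)^{\beta/2-1}$ for Lévy processes, and that the exponent of $n$ is the same for general Itô semimartingales. Recently, [11] showed that the logarithmic gain is lost in the general class. In dimension two, polarization of the estimators in [5] gives the rate $n^{\beta/2-1+\varepsilon}$ for every $\varepsilon>0$, whatever $r$ is. The truncated realized covariance is studied in detail in [3, 12] for stable small jumps, and it is slow even when the jumps of the two components are independent. On the other hand, for *Lévy processes* the minimax rate is $n^{-1/2}\vee(n\log n)^{r/2-1}$, whatever $\beta$ is (see [14], and [15] for an adaptive version). So for Itô semimartingales the known upper bound depends only on $\beta$, and the known lower bound only on $r$. To our knowledge, the optimal exponent has remained unknown.

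We show that neither bound is sharp when $\beta>1$ and $r>0$. The minimax rate is exactly $n^{-\gamma}$, where

$$\gamma=\gamma(\beta,r)=\frac{\beta(2-r)}{2(2\beta-r)}.\tag{1.1}$$

For example, if $\beta=3/2$ and $r=1$, the earlier results place the exponent between $1/4$ and $1/2$, and its value is $3/8$. Thus, in contrast with the univariate case, Lévy processes do not give the correct exponent. If $\beta$ and $r$ are unknown, the rate becomes $(\log n/n)^\gamma$. The influence of $\beta$ on the exponent disappears if the characteristics vary in time like semimartingales, and it does not disappear under any weaker Hölder condition.

Our starting point is the idea behind the test of Jacod and Todorov [7] for the absence of common jumps. By Itô's formula, if $X^1$ and $X^2$ never jump together, the product of their increments over an interval of length $1/n$ has second moment $O(n^{-2})$, as in the continuous case and however active the jumps are (see Lemma 8.2 of [7]). So it is a large *product* which signals a common jump, and we truncate the products instead of the increments. To choose the truncation from the data, we carry out a truncated version of the test of [7] at each dyadic level.

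Some other ingredients have antecedents. Truncated products are used against heavy tails in [9, 16]. Jumps which react to the path within a sampling interval are used for univariate lower bounds in [11], where the role of the time regularity of the jump compensator is also brought out. Comparing estimators along a grid of tuning parameters, and the logarithmic cost of adaptation, go back to [10]. The estimator in our central limit theorem is a local version of the one in [14], in the manner of [8]. What is new there is that the disjoint jumps need be neither of Lévy type nor stable-like. Throughout, the observations are synchronous and free of noise.

Section 2 contains the assumptions. The minimax rate is given in Section 3, and Section 4 deals with unknown indices. Regular characteristics are considered in Section 5. All proofs are gathered in Section 6.

## 2. Setting and assumptions

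The process $X$ is a two-dimensional Itô semimartingale indexed by $[0,1]$, on some filtered space $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$. Its jump measure $\mu$ has compensator $\nu(dt,dx)=dt\,F_t(dx)$, and

$$X_t=X_0+\int_0^tb_s\,ds+M^c_t+M^d_t+\sum_{s\le t}\Delta X_s1_{\{\|\Delta X_s\|>1\}}.\tag{2.1}$$

Here $M^c$ is a continuous local martingale with quadratic variation matrix $\int_0^tc_s\,ds$, and $M^d_t=\int_0^t\int_{\{\|x\|\le1\}}x\,(\mu-\nu)(ds,dx)$. We refer to [6] for these notions. We want to estimate $C_1$, where

$$C_t=C(X)_t=\int_0^tc^{12}_s\,ds.$$

Below we always have $A>0$, $1\le\beta\le2$ and $0\le r<\beta$, and we use the convention $0^0=0$.

ASSUMPTION (H). For all $(\omega,t)$,

$$\|b_t\|+\operatorname{tr}c_t+\int(\|x\|^\beta\wedge1)\,F_t(dx)+\int(|x_1x_2|^{r/2}\wedge1)\,F_t(dx)\le A.\tag{2.2}$$

We write $\mathcal S(\beta,r,A)$ for the class of all processes satisfying (H), each one being defined on its own filtered space.

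The second assumption is used in Section 5 only. With $\iota=\sqrt{-1}$, the symbol of $X$ is

$$\psi_t(w)=\iota w\cdot b_t-\tfrac12w^\top c_tw+\int\big(e^{\iota w\cdot x}-1-\iota w\cdot x\,1_{\{\|x\|\le1\}}\big)F_t(dx).$$

ASSUMPTION (R-$H$). There is a function $\varepsilon:(0,1)\to[0,1]$, with $\varepsilon(s)\to0$ as $s\to0$, such that for all $s\in(0,1)$ and $\|w\|\ge1$,

$$\int_0^{1-s}\mathbb E|\psi_{t+s}(w)-\psi_t(w)|^2\,dt\le A\big(s^{2H}\|w\|^4+\varepsilon(s)\|w\|^2\big).\tag{2.3}$$

Here $H\in(0,1/2]$, and the function $\varepsilon$ may depend on $X$. The processes of $\mathcal S(\beta,r,A)$ which satisfy (R-$H$) form the class $\mathcal S_H(\beta,r,A)$.

REMARK 2.1. Suppose that $dX_t=b'_t\,dt+\sigma_t\,dW_t+\int\delta(t,z)\,\widetilde p(dt,dz)$, where $\widetilde p$ is a compensated Poisson measure with intensity $dt\,\lambda(dz)$. Suppose that $b'$, $\sigma$ and $\int\|\delta(\cdot,z)\|^2\lambda(dz)$ are bounded, and that

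$$\mathbb E\Big(\|\sigma_{t+s}-\sigma_t\|^2+\int\|\delta(t+s,z)-\delta(t,z)\|^2\lambda(dz)\Big)\le Ks.$$

Then (R-$\frac12$) holds for some $A$. Indeed, the jump part is handled by the Cauchy–Schwarz inequality and the bound $|e^{\iota y}-e^{\iota y'}-\iota(y-y')|\le|y-y'|(|y|+|y'|)$. The drift gives the last term of (2.3), because translations are continuous in $L^2$. This covers stochastic differential equations whose coefficients are bounded and Lipschitz in the usual $L^2$ sense.

*Comments on Assumption (H).* The first three terms in (2.2) are those of [5], and the last one is that of [14]. Nothing is assumed about the time variation of $c$ and $F$, or about their dependence on $X$. When $\beta=2$ the activity of the disjoint jumps is unrestricted, and when $r=0$ the common jumps have finite activity. We leave aside the case $r\ge\beta$. The last integral in (2.2) is then dominated by the previous one, and the problem reduces to the univariate one by polarization.

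## 3. The minimax rate

### 3.1. Preliminaries

An estimator at stage $n$ is a Borel function $T_n$ of $(X_{i/n})_{0\le i\le n}$. We call $\rho_n$ an *upper rate* on a class $\mathcal S$ if some estimators satisfy

$$\limsup_n\ \rho_n^{-1}\sup_{X\in\mathcal S}\mathbb E|T_n-C_1|<\infty,$$

and we then say that they *attain* $\rho_n$. We call $\rho_n$ a *lower rate* if, for some $\delta>0$,

$$\liminf_n\ \inf_{T_n}\ \sup_{X\in\mathcal S}\mathbb P(|T_n-C_1|\ge\delta\rho_n)\ge\tfrac14.$$

A sequence with both properties is the *minimax rate*.

### 3.2. Truncating the products

For $v\ge0$ let $\tau_v(y)=(-v)\vee(y\wedge v)$. We set

$$\Delta^n_iX=X_{i/n}-X_{(i-1)/n},\qquad Z_i=\Delta^n_iX^1\,\Delta^n_iX^2,\qquad\widehat C_n(v)=\sum_{i=1}^n\tau_v(Z_i).\tag{3.1}$$

An increment is thus left untouched when it lies in a hyperbolic neighborhood of the two axes, even if it obviously contains a jump.

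THEOREM 3.1. *Let $\gamma$ be given by* (1.1).

(a) *The estimators $\widehat C_n(n^{-\beta/(2\beta-r)})$ attain the rate $n^{-\gamma}$ on $\mathcal S(\beta,r,A)$.*

(b) *The sequence $n^{-\gamma}$ is a lower rate on $\mathcal S(\beta,r,A)$, hence it is the minimax rate.*

The comparison with the earlier bounds can be read from the identities

$$\gamma-\Big(1-\frac\beta2\Big)=\frac{(\beta-1)(\beta-r)}{2\beta-r},\qquad\frac12-\gamma=\frac{r(\beta-1)}{2(2\beta-r)},\qquad\Big(1-\frac r2\Big)-\gamma=\frac{(2-r)(\beta-r)}{2(2\beta-r)}.$$

In particular, the rate $n^{-1/2}$ is attainable if and only if $r=0$ or $\beta=1$. With no restriction on the activity of the disjoint jumps, the rate is still polynomial, namely $n^{-(2-r)/(4-r)}$.

The exponent has a simple interpretation. Suppose that, within one sampling interval, $X^2$ moves by $z\gg n^{-1/2}$ and $X^1$ moves by about $n^{-1/2}$ in the same direction. This may be a common jump. It may also be a jump of $X^2$ alone, whose sign follows an earlier Brownian move of $X^1$. Assumption (H) allows about $z^{-\beta}\wedge(z/\sqrt n)^{-r/2}$ events which admit both explanations, and each one contributes $z/\sqrt n$ to the realized covariance. The worst value of $z$ gives $n^{-\gamma}$.

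The theorem also settles the case where each component has its own index and nothing is known about the common jumps.

COROLLARY 3.2. *Let $0\le r_1<r_2$ and $1\le r_2\le2$. On the class of all Itô semimartingales such that*

$$\|b_t\|+\operatorname{tr}c_t+\int\big((|x_1|^{r_1}\wedge1)+(|x_2|^{r_2}\wedge1)\big)F_t(dx)\le A,$$

*the minimax rate is $n^{-(1+r_1/r_2-r_1)/2}$.*

The gap with the Lévy case is not caused by irregular volatility, as the next result shows.

THEOREM 3.3. *If $r>0$, the sequence $n^{-\gamma}/\sqrt{\log n}$ is a lower rate on the class of all $X\in\mathcal S(\beta,r,A)$ for which $c_t$ is a constant, nonrandom and invertible matrix.*

## 4. When the indices are unknown

The truncation level in Theorem 3.1 depends on $\beta$ and $r$. To dispense with these, we start from a low level and double it repeatedly. At each step, we accept the change in the estimator only up to the amount which disjoint jumps could explain.

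Fix $\alpha>0$ and set, for $j\ge0$,

$$\ell=\alpha\sqrt{\frac{\log n}n},\qquad v_j=2^{j+5}\ell^2,\qquad\phi_j(x)=\Big(1\wedge\frac{\|x\|^2}{4^j\ell^2}\Big)1_{\{\|x\|>\ell\}},\tag{4.1}$$

$$D_j=\widehat C_n(v_{j+1})-\widehat C_n(v_j),\qquad B_j=8v_j\sum_{i=1}^n\phi_j(\Delta^n_iX).$$

In [7], the sum of the $Z_i^2$ is compared with a critical value whose jump part is of the order of $n^{-1}\sum_t\|\Delta X_t\|^2$. The variable $v_jB_j$ is a truncated analogue of that critical value, enlarged by a logarithm. Our estimator is

$$\widehat C^*_n=\widehat C_n(v_0)+\sum_{j\ge0:\ v_j<\ell}\tau_{B_j}(D_j).\tag{4.2}$$

THEOREM 4.1. (a) *Let $\alpha\ge8\sqrt A$. For all $1\le\beta\le2$ and $0\le r<\beta$, the estimators $\widehat C^*_n$ attain the rate $(\log n/n)^{\gamma(\beta,r)}$ on $\mathcal S(\beta,r,A)$.*

(b) *Let $\beta<2$ and $r>0$, and put $\rho_n=(\log n/n)^{\gamma(\beta,r)}$. There is $\delta>0$ such that, for any estimators $T_n$,*

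$$\sup_{X\in\mathcal S(2,0,A)}\mathbb E|T_n-C_1|=o(\rho_n)\quad\Longrightarrow\quad\sup_{X\in\mathcal S(\beta,r,A)}\mathbb P(|T_n-C_1|\ge\delta\rho_n)\to1.$$

The premise in (b) holds for all estimators which attain the minimax rate $n^{-1/2}$ on $\mathcal S(2,0,A)$. When $\beta>1$ it also holds for those which attain this rate up to a power of $\log n$. So exact adaptation is impossible, and the power of the logarithm in (a) is the best possible one for $1<\beta<2$ and $r>0$.

REMARK 4.2. The estimator (4.2) requires an upper bound for $A$. The numerical constants in its definition were chosen to shorten the proof, and they are not tuned for finite samples.

## 5. When the characteristics are regular

Under (R-$\frac12$) the jumps have little time to react to the path within a sampling interval, and one can do better. Put

$$u=\frac1{\log n},\qquad k_n=\lceil\sqrt{n\log n}\,\rceil,\qquad w_\pm=u\sqrt n\,(1,\pm1),\qquad\Lambda(y)=\log\big(|y|\vee\tfrac12\big).$$

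Split $\{1,\ldots,n\}$ into blocks $\mathcal B$ of consecutive integers, with $k_n\le|\mathcal B|\le2k_n$, and set

$$\widehat\varphi^{\,\pm}_{\mathcal B}=\frac1{|\mathcal B|}\sum_{i\in\mathcal B}e^{\iota w_\pm\cdot\Delta^n_iX},\qquad\widetilde C_n=\frac1{2nu^2}\sum_{\mathcal B}|\mathcal B|\big(\Lambda(\widehat\varphi^{\,-}_{\mathcal B})-\Lambda(\widehat\varphi^{\,+}_{\mathcal B})\big).\tag{5.1}$$

The disjoint jumps cancel in this difference because $\cos(y_1-y_2)-\cos(y_1+y_2)$ vanishes on the axes, like the function $(y_1y_2)^2$ of [7]. The estimator does not depend on $\beta$, $r$ or $A$.

THEOREM 5.1. *Let $\beta<2$.*

(a) *The estimators $\widetilde C_n$ attain the rate $n^{-1/2}\vee((\log n)^2/n)^{1-r/2}$ on $\mathcal S_{1/2}(\beta,r,A)$.*

(b) *If $r<1$ and $X\in\mathcal S_{1/2}(\beta,r,A)$, then $\sqrt n(\widetilde C_n-C_1)$ converges stably in law. Conditionally on $\mathcal F$, the limit is centered Gaussian with variance*

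$$\int_0^1\big(c^{11}_tc^{22}_t+(c^{12}_t)^2\big)\,dt.\tag{5.2}$$

The variance (5.2) is that of the realized covariance of a continuous process, and it is the efficiency bound for a Brownian motion with unknown covariance matrix. When $r\ge1$, the rate in (a) is optimal up to logarithms, by the lower bound of [5] applied to Lévy processes with $X^1=X^2$.

THEOREM 5.2. *Let $0<r<1<\beta$ and $H<r/(4-2r)$. Then $n^{-\gamma'}$ is a lower rate on $\mathcal S_H(\beta,r,A)$ for some $\gamma'<1/2$.*

Note that $r/(4-2r)\to1/2$ as $r\uparrow1$. Hence, for any given $\beta\in(1,2)$, the order $H=1/2$ is the smallest one for which the rate $n^{-1/2}$ is attainable for all $r<1$.

## 6. Proofs

### 6.1. Preliminaries

The letter $K$ denotes a constant which may vary from line to line. It may depend on $A,\beta,r,\alpha$, but not on $n$, $i$, $j$ or $X$. We write $K_p$ if it also depends on $p$. We always suppose that $n$ exceeds a threshold depending on the same parameters.

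Let $I_i=((i-1)/n,i/n]$, and let $\mathbb E_i$ and $\mathbb P_i$ denote conditioning on $\mathcal F_{(i-1)/n}$. Put $M=M^c+M^d$ and $V_i=\Delta^n_iM+\int_{I_i}b_t\,dt$. Let $\Omega_i$ be the event that $X$ has a jump of norm bigger than $1$ in $I_i$. Under (H) we have $\mathbb P_i(\Omega_i)\le A/n$. Outside $\Omega_i$ we have

$$\Delta^n_iX=V_i,\qquad|Z_i-\Delta^n_iM^1\Delta^n_iM^2|\le\frac An\|\Delta^n_iM\|+\frac{A^2}{n^2}.\tag{6.1}$$

The trace of the predictable quadratic variation of $M$ has a density bounded by $A$. Thus, for predictable $f$ and stopping times $S$ with values in the closure of $I_i$,

$$\mathbb E_i\Big(\int_{I_i}f_t\cdot dM_t\Big)^2\le A\,\mathbb E_i\int_{I_i}\|f_t\|^2dt,\qquad\mathbb E(\|M_{i/n}-M_S\|^2\mid\mathcal F_S)\le\frac An.\tag{6.2}$$

For $t\in I_i$ write $U_t=M_t-M_{(i-1)/n}$, and define $U^c$ and $U^d$ in the same way from $M^c$ and $M^d$. With the notation $\check x=(x_2,x_1)$, Itô's formula gives

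$$\Delta^n_iM^1\Delta^n_iM^2=\Delta^n_iC+\sum_{t\in I_i}\Delta M^1_t\Delta M^2_t+N_i,\qquad N_i=\int_{I_i}\check U_{t-}\cdot dM_t.\tag{6.3}$$

Finally, we set

$$J_i=\sum_{t\in I_i}|\Delta M^1_t\Delta M^2_t|,\qquad N^c_i=\int_{I_i}\check U^c_t\cdot dM^c_t=\Delta^n_iM^{c,1}\Delta^n_iM^{c,2}-\Delta^n_iC.$$

### 6.2. Estimates

In this subsection we assume (H).

LEMMA 6.1. *For all $v>0$ and $p\ge2$ we have*

$$\mathbb E_i(N_i)=0,\qquad\mathbb E_i(N_i^2)\le\frac{A^2}{n^2},\qquad\mathbb E_i(J_i\wedge v)\le\frac An\,v^{1-r/2},\tag{6.4}$$

$$\mathbb E(|N_i|-v)^+\le Kn^{-1-\beta/2}v^{1-\beta}+K_pn^{-p}v^{1-p}.\tag{6.5}$$

PROOF. The first two claims in (6.4) follow from (6.2). The third follows from (2.2), because $y\mapsto y\wedge v$ is subadditive and bounded by $y^{r/2}v^{1-r/2}$.

Since $1\le\beta\le2$, the Burkholder–Davis–Gundy inequality gives $\mathbb E\sup_t|Q_t|^\beta\le K\,\mathbb E\sum_t|\Delta Q_t|^\beta$ for every purely discontinuous martingale $Q$ starting at $0$. Together with the same inequality for continuous martingales, this yields

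$$\mathbb E\sup_{t\in I_i}\|U^d_t\|^\beta\le\frac Kn,\qquad\mathbb E\sup_{t\in I_i}\|U^c_t\|^p\le K_pn^{-p/2}.\tag{6.6}$$

Write $N_i=N^c_i+N'_i+N''_i$, where $N'_i=\int_{I_i}\check U^d_{t-}\cdot dM^c_t$ and $N''_i=\int_{I_i}\check U_{t-}\cdot dM^d_t$. The same inequalities give $\mathbb E|N^c_i|^p\le K_pn^{-p}$ and

$$\mathbb E|N'_i|^\beta\le Kn^{-\beta/2}\,\mathbb E\sup_{t\in I_i}\|U^d_t\|^\beta,\qquad\mathbb E|N''_i|^\beta\le K\int_{I_i}\mathbb E\|U_t\|^\beta dt.$$

By (6.6) and (6.2), both right-hand sides are at most $Kn^{-1-\beta/2}$. Now $(|N_i|-v)^+$ is at most the sum of the three corresponding terms with $v/3$ in place of $v$. Since $(y-a)^+\le y^sa^{1-s}$ for $y\ge0$, $a>0$ and $s\ge1$, we get (6.5). □

The next lemma says that the number of large products is accounted for by the sizes of the increments, up to the number of large common jumps.

LEMMA 6.2. *With the notation* (4.1), *and if $v_j\le1$, we have*

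$$\mathbb E\Big(\sum_{i=1}^n1_{\{|Z_i|>v_j\}}-8\sum_{i=1}^n\phi_j(\Delta^n_iX)\Big)^+\le Kv_j^{-r/2}.$$

PROOF. (1) Write $v=v_j$ and $a=2^{j+1}\ell$, so that $a\ge2\ell$ and $v=16\ell a$. For large $n$ we have $16A/n\le\ell^2$ and $A/n<\ell/2$. Fix $i$ and put $U^*=\sup_{t\in I_i}\|U_t\|$ and

$$S=\inf(t\in I_i:\|U_t\|>2\ell)\wedge\frac in,\qquad T=\inf(t\in I_i:\|U_t\|>a)\wedge\frac in,\qquad\widetilde N=\int_{(S,T]}\check U_{t-}\cdot dM_t.$$

On $\{U^*\le a\}$ we have $T=i/n$, and Itô's formula on $(S,T]$ gives

$$\Delta^n_iM^1\Delta^n_iM^2=U^1_{S-}U^2_{S-}+\check U_{S-}\cdot\Delta M_S+(C_T-C_S)+\sum_{S\le t\le T}\Delta M^1_t\Delta M^2_t+\widetilde N.$$

On this set, the first three terms are bounded in absolute value by $2\ell^2$, $2\ell(a+2\ell)$ and $\ell^2/16$, and the bound in (6.1) is at most $\ell a/2+\ell^2/4$. These four numbers add up to less than $8\ell a=v/2$. Hence

$$\{|Z_i|>v\}\subset\Omega_i\cup\{J_i>v/4\}\cup\{U^*>a\}\cup\{|\widetilde N|>v/4\}.$$

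By (6.4), the first two events have conditional probability at most $Kv^{-r/2}/n$.

Let $G(y)=(1\wedge y^2/a^2)1_{\{y>2\ell\}}$. We have $1_{\{U^*>a\}}\le G(U^*)$. Moreover, $S=T$ if $U^*\le2\ell$, and $\|U_{t-}\|\le a\wedge U^*$ for $t\le T$. So (6.2) yields

$$\mathbb P_i(|\widetilde N|>v/4)\le\frac{16Aa^2}{nv^2}\,\mathbb E_iG(U^*)\le\frac12\,\mathbb E_iG(U^*).$$

Therefore

$$\mathbb P_i(|Z_i|>v)\le\tfrac32\,\mathbb E_iG(U^*)+Kv^{-r/2}/n.\tag{6.7}$$

(2) Next we replace $U^*$ by an observed quantity. Let $y\ge2\ell$, and apply (6.2) at the first time when $\|U\|$ exceeds $y$. With conditional probability at least $1-16A/(ny^2)\ge3/4$, the remaining increment of $M$ over $I_i$ has norm at most $y/4$. In that case $\|V_i\|\ge3y/4-A/n>y/2$. Thus

$$\mathbb P_i(U^*>y)\le\tfrac43\,\mathbb P_i(2\|V_i\|>y).$$

The function $G$ is nondecreasing and left-continuous, it vanishes on $[0,2\ell]$, and $G(2\|x\|)=\phi_j(x)$. Integrating against $dG(y)$, we get $\mathbb E_iG(U^*)\le\frac43\mathbb E_i\phi_j(V_i)$. Since $\phi_j(V_i)\le\phi_j(\Delta^n_iX)+1_{\Omega_i}$, we deduce from (6.7) that

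$$\mathbb P_i(|Z_i|>v)\le2\,\mathbb E_i\phi_j(\Delta^n_iX)+\frac\eta n,\qquad\text{where }\eta=Kv^{-r/2}.\tag{6.8}$$

(3) Put $\chi_i=1_{\{|Z_i|>v\}}$ and $\chi'_i=\phi_j(\Delta^n_iX)$, which both lie in $[0,1]$. The inequality $e^y\le1+y+y^2$ for $|y|\le1$ gives

$$\exp\big((\chi_i-8\chi'_i)/16\big)\le1+\chi_i/8-\chi'_i/4.$$

By (6.8), the conditional expectation of the right-hand side is at most $1+\eta/(8n)$. Successive conditioning shows that $R=\sum_i(\chi_i-8\chi'_i)$ satisfies $\mathbb Ee^{(R-2\eta)/16}\le1$. Since $y^+\le16e^{y/16}$, we obtain $\mathbb ER^+\le2\eta+16$, which is the claim. □

### 6.3. Proof of Theorem 3.1(a)

Let $A/n\le v\le1$, so that $|\Delta^n_iC|\le v/2$. We have $|\tau_v(y)-\tau_v(y')|\le|y-y'|\wedge2v$ and $|\tau_v(y)-y|=(|y|-v)^+$. Hence (6.1) and (6.3) give

$$|\tau_v(Z_i)-\Delta^n_iC-N_i|\le2v1_{\Omega_i}+\frac An\|\Delta^n_iM\|+\frac{A^2}{n^2}+(J_i\wedge2v)+(|N_i|-v/2)^+.$$

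By (6.4), we have $\mathbb E|\sum_iN_i|\le A/\sqrt n$. Summing over $i$ and using Lemma 6.1, we obtain

$$\mathbb E|\widehat C_n(v)-C_1|\le K\big(n^{-1/2}+v^{1-r/2}+n^{-\beta/2}v^{1-\beta}\big)+K_p(nv)^{1-p}.\tag{6.9}$$

For $v=n^{-\beta/(2\beta-r)}$, the second and third terms in the parentheses both equal $n^{-\gamma}$, and $\gamma\le1/2$. Since $r<\beta$, the product $nv$ is a positive power of $n$. So the last term is $O(n^{-1/2})$ if $p$ is large enough. □

### 6.4. Proof of Theorem 4.1(a)

Let $m$ be the smallest $j$ with $v_j\ge\ell^{2\beta/(2\beta-r)}$. Since $1\le2\beta/(2\beta-r)<2$, for large $n$ we have $v_m\le2\ell^{2\beta/(2\beta-r)}$, and $v_j<\ell$ for all $j<m$. Consequently

$$\ell+v_m^{1-r/2}+\ell^\beta v_m^{1-\beta}\le K\ell^{2\gamma}.\tag{6.10}$$

Then (6.9), with $p$ large, gives $\mathbb E|\widehat C_n(v_m)-C_1|\le K\ell^{2\gamma}$. By (4.2),

$$|\widehat C^*_n-\widehat C_n(v_m)|\le\sum_{j<m}(|D_j|-B_j)^++\sum_{j\ge m:\ v_j<\ell}B_j.\tag{6.11}$$

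We have $|D_j|\le v_j\sum_i1_{\{|Z_i|>v_j\}}$. So, by Lemma 6.2, the first sum in (6.11) has expectation at most $K\sum_{j<m}v_j^{1-r/2}\le Kv_m^{1-r/2}$.

For the second sum, observe that $v_j\phi_j(x)=(v_j\wedge y^2/v_j)1_{\{\|x\|>\ell\}}$ with $y=32\ell\|x\|$, and that

$$\sum_{j\ge m}\Big(v_j\wedge\frac{y^2}{v_j}\Big)\le4y\wedge\frac{2y^2}{v_m}\le4y^\beta v_m^{1-\beta}.$$

On $\Omega_i$ we use instead the bound $\sum_{j:v_j<\ell}v_j\le2\ell$. Hence the second sum in (6.11) is at most

$$16\ell\sum_i1_{\Omega_i}+K\ell^\beta v_m^{1-\beta}\sum_i\|V_i\|^\beta1_{\{\|V_i\|>\ell\}}.$$

In view of (6.10), it remains to prove that $\mathbb E(\|V_i\|^\beta1_{\{\|V_i\|>\ell\}})\le K/n$. Since $A/n\le\ell/2$, we have

$$\|V_i\|1_{\{\|V_i\|>\ell\}}\le4\|\Delta^n_iM^d\|+4\|\Delta^n_iM^c\|1_{\{\|\Delta^n_iM^c\|>\ell/4\}}.$$

The exponential inequality for continuous martingales gives

$$\mathbb P(\|\Delta^n_iM^c\|>\ell/4)\le4e^{-n\ell^2/(64A)}\le4/n.$$

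The required bound now follows from (6.6), the Cauchy–Schwarz inequality and $\beta\ge1$. □

### 6.5. Proof of Theorems 3.1(b) and 4.1(b)

When $r=0$ we have $\gamma=1/2$, and Theorem 3.1(b) is the usual parametric bound. Indeed, take two Brownian motions with $c^{11}=c^{22}=A/2$, and with $c^{12}=0$ and $c^{12}=2\delta/\sqrt n$, respectively. The Kullback divergence between the laws of the observations is at most $K\delta^2$. So their variation distance is at most $1/2$ for small $\delta$, which gives the claim.

From now on $r>0$. We construct two models whose observations have *exactly* the same law.

*Step* 1. We first reduce the construction to a single sampling interval. Let $Y$ be a two-dimensional Itô martingale on $[0,1]$, possibly depending on $n$, with $Y_0=0$. Suppose that its characteristics satisfy

$$\operatorname{tr}c_t\le K,\qquad n^{1-\beta/2}\int\|y\|^\beta F_t(dy)\le K,\qquad n^{1-r/2}\int|y_1y_2|^{r/2}F_t(dy)\le K.\tag{6.12}$$

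Take independent copies $Y(1),\ldots,Y(n)$ and $\lambda\in(0,1]$. Define $X$ by $X_0=0$ and

$$X_t=X_{(i-1)/n}+\frac\lambda{\sqrt n}\,Y(i)_{nt-i+1}\qquad\text{for }t\in I_i.\tag{6.13}$$

The diffusion matrix of $X$ is $\lambda^2$ times that of $Y(i)$, and its jump kernel is $n$ times the image of that of $Y(i)$ under $y\mapsto\lambda y/\sqrt n$. As $X$ is a martingale, its drift is minus the integral of $x1_{\{\|x\|>1\}}$ against this kernel. The four terms in (2.2) are therefore at most $K\lambda^\beta$, $K\lambda^2$, $K\lambda^\beta$ and $K\lambda^{r/2}$.

So $X\in\mathcal S(\beta,r,A)$ if $\lambda$ is small enough, independently of $n$. If $Y$ has no common jumps, this is also true with $r=0$. Moreover, $C(X)_1=\lambda^2n^{-1}\sum_iC(Y(i))_1$, and the law of the observations depends only on the law of $Y_1$.

*Step* 2. Let $L\ge1$, $a\ge1$ and $q\in(0,1/2]$. Let $\xi$ be standard normal and put

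$$p=\mathbb P(|\xi|>L),\qquad g(y)=\operatorname{sign}(y)\,\big(1\wedge L(|y|-L)^+\big).$$

The function $g$ is odd, with $|g|\le1$ and $0\le g'\le L$. The usual bounds on the Gaussian tail give

$$\mathbb Eg'(\xi)=L\,\mathbb P(L<|\xi|<L+1/L)\ge e^{-3/2}Lp,\qquad\mathbb E|\xi g(\xi)|^{r/2}\le2L^{r/2}p.\tag{6.14}$$

Define $\theta$ by $1-e^{-\theta/2}=q$, so that $\theta\le4q$. Let $W$ be a standard Brownian motion and $T$ an exponential variable with parameter $\theta$, with $W$, $T$ and $\xi$ independent. We build two martingales whose terminal value has the law of

$$\big(\xi,\ a\,g(\xi)(R-q)\big),\tag{6.15}$$

where $R$ is a Bernoulli variable with mean $q$, independent of $\xi$.

*The martingale $Y$.* On $[0,1/2]$ let $Y_t=(\sqrt2W_t,0)$. On $[1/2,1]$ the first component stays constant, and

$$Y^2_t=a\,g(Y^1_{1/2})\big(1-q-e^{-\theta(1-t)}1_{\{t<T+1/2\}}\big).$$

The last factor is a martingale which starts from $0$ at time $1/2$ and ends at $1_{\{T\le1/2\}}-q$. It has at most one jump, with intensity $\theta$ and size at most $1$. So $Y$ is a martingale in its own filtration, and $Y_1$ has the law (6.15). The process $Y$ has no common jumps, and for all $s>0$,

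$$C(Y)_1=0,\qquad\operatorname{tr}c_t\le2,\qquad\int\|y\|^sF_t(dy)\le4qa^s.\tag{6.16}$$

*The martingale $Y'$.* This process vanishes before $T\wedge\frac12$. If $T\le1/2$, it jumps at time $T$ to $(\xi,(1-q)a\,g(\xi))$ and stays there. This jump has a symmetric law, so it needs no compensation. If $T>1/2$, we put $\xi'=\sqrt2(W_1-W_{1/2})$ and, as in the embedding of [2],

$$Y'_t=\mathbb E\big((\xi',-qa\,g(\xi'))\mid W_s,\ s\le t\big)\qquad\text{for }t\in[1/2,1].$$

This starts from $0$ because $g$ is odd. So $Y'$ is a martingale in its own filtration, and $Y'_1$ also has the law (6.15).

On $\{T>1/2\}$ and for $t>1/2$ we have $dY'^1_t=\sqrt2\,dW_t$ and

$$dY'^2_t=-qa\,\mathbb E\big(g'(\xi')\mid W_s,\ s\le t\big)\,dY'^1_t.$$

Thus, by (6.14), the characteristics of $Y'$ satisfy

$$\operatorname{tr}c_t\le2+2(qaL)^2,\qquad\int\|y\|^\beta F_t(dy)\le Kq(1+a^\beta p),\qquad\int|y_1y_2|^{r/2}F_t(dy)\le Kqp(aL)^{r/2}.\tag{6.17}$$

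The variable $-C(Y')_1$ takes its values in $[0,qaL]$, and its mean is

$$e_n=(1-q)\,qa\,\mathbb Eg'(\xi)\ge qaLp/10.$$

Hence its variance is at most $qaL\,e_n\le10e_n^2/p$.

*Step* 3. We choose

$$z=(L/\sqrt n)^{r/(2\beta-r)},\qquad a=z\sqrt n,\qquad q=\frac1{np\,z^\beta}.$$

Since $z^\beta=(zL/\sqrt n)^{r/2}$, we have

$$n^{1-s/2}qa^s=\frac{z^{s-\beta}}p,\qquad n^{1-r/2}qp(aL)^{r/2}=1,\qquad qaLp=\Big(\frac{L^2}n\Big)^\gamma.\tag{6.18}$$

For Theorem 3.1(b) we take $L=1$. For Theorem 4.1(b) we take $L=\sqrt{2\eta\log n}$, so that $p=n^{-\eta+o(1)}$, with

$$0<\eta<\min\Big(\gamma,\ \frac{\beta-r}{2\beta-r},\ \frac{r(2-\beta)}{2(2\beta-r)}\Big).$$

We have $a\ge n^{(\beta-r)/(2\beta-r)}$. So in both cases $a^\beta p\to\infty$, $np\to\infty$ and $q\le qaL\to0$. By (6.17) and (6.18), the martingale $Y'$ satisfies (6.12). By (6.16) and (6.18), so does $Y$ in the first case. In the second case $z^{2-\beta}/p\to0$, so $Y$ satisfies (6.12) with $(2,0)$ in place of $(\beta,r)$.

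Let $X$ and $X'$ be obtained from $Y$ and $Y'$ by (6.13), with the same small $\lambda$. Then $X'\in\mathcal S(\beta,r,A)$. The process $X$ belongs to $\mathcal S(\beta,r,A)$ in the first case, and to $\mathcal S(2,0,A)$ in the second.

*Step* 4. Put $\delta_n=\lambda^2(L^2/n)^\gamma/40$. We have $C(X)_1=0$. The variable $C(X')_1$ has mean $-\lambda^2e_n\le-4\delta_n$ and variance at most $10\lambda^4e_n^2/(np)$, so $\mathbb P(C(X')_1\le-2\delta_n)\to1$. Any estimator $T_n$ has the same law under both models. Splitting according to whether $T_n\le-\delta_n$ or not, we get

$$\mathbb P\big(|T_n(X)-C(X)_1|\ge\delta_n\big)+\mathbb P\big(|T_n(X')-C(X')_1|\ge\delta_n\big)\ge1-o(1),\tag{6.19}$$

uniformly in $T_n$. In the first case this proves Theorem 3.1(b). In the second case, the premise of Theorem 4.1(b) implies that the first probability goes to $0$, so the second one goes to $1$. □

### 6.6. Proof of Corollary 3.2

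Put $\beta=r_2$ and $r=2r_1r_2/(r_1+r_2)$. Then $r<\beta$, $r/(2\beta-r)=r_1/r_2$ and $\gamma=(1+r_1/r_2-r_1)/2$. The number $|x_1x_2|^{r/2}$ is at most $|x_1|^{r_1}\vee|x_2|^{r_2}$. So the class in the corollary is contained in $\mathcal S(\beta,r,2A)$, which gives the upper bound.

The lower bound is the parametric one if $r_1=0$. Otherwise we use the two models of Section 6.5 with $L=1$, and only the jumps of the first component remain to be checked. The process $Y^1$ is continuous. For $Y'$ we have

$$n^{1-r_1/2}\int|y_1|^{r_1}F_t(dy)\le Kn^{1-r_1/2}q\le Kn^{-r_1/2}z^{-\beta}=K.$$

So both models belong to the class when $\lambda$ is small, and (6.19) applies. □

### 6.7. Proof of Theorems 3.3 and 5.2

(1) Put

$$z=n^{-r/(4\beta-2r)},\qquad L=2\sqrt{\log n},\qquad a=\frac{z\sqrt n}L,\qquad\theta=\frac1{nz^\beta}.$$

For large $n$ we have $a\ge1$ and $\theta\le1$. Moreover,

$$n^{1-\beta/2}\theta(aL)^\beta=n^{1-r/2}\theta(aL)^{r/2}=1,\qquad a\theta=n^{-\gamma}/L.\tag{6.20}$$

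Let $W$ be a standard two-dimensional Brownian motion. Let $\Pi$ be an independent Poisson process with rate $\theta$ and first jump time $T$. Consider the martingale

$$G_t=W_t+\Big(0,\ a\int_0^{t\wedge T}W^1_s\,(d\Pi_s-\theta\,ds)\Big).\tag{6.21}$$

At time $1$, the integral equals $\int_0^T(1-\theta(T-s))\,dW^1_s$ if $T\le1$, and $-\theta\int_0^1(1-s)\,dW^1_s$ otherwise. So, conditionally on $\Pi$, the variable $G_1$ is centered Gaussian. With $D=\operatorname{diag}(1,a)$, its covariance is $\Sigma$ if $T>1$ and $\Sigma+DE_TD$ if $T\le1$, where

$$\Sigma=\begin{pmatrix}1&-a\theta/2\\-a\theta/2&1+a^2\theta^2/3\end{pmatrix},\qquad E_t=\begin{pmatrix}0&t+\theta(1-t^2)/2\\t+\theta(1-t^2)/2&\ t-\theta t^2+\theta^2(t^3-1)/3\end{pmatrix}.$$

For $t\in[0,1]$ the operator norm of $E_t$ is less than $3$. Hence, with $\Gamma=3D^2$, the matrix $\Gamma_t=\Gamma-DE_tD$ satisfies $0\le\Gamma_t\le6D^2$.

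Let $\overline Y$ be obtained by adding to $G$ an $\mathcal N(0,\Gamma_T)$ jump at time $T$, and an $\mathcal N(0,\Gamma)$ jump at each later jump time of $\Pi$. Given $\Pi$, these jumps are independent of each other and of $W$. Conditionally on $\Pi$, the law of $\overline Y_1$ is then $\mathcal N(0,\Sigma+\Pi_1\Gamma)$. So $\overline Y_1$ has the same law as $Y'_1$, where $Y'$ is the centered Lévy process with diffusion matrix $\Sigma$ and Lévy measure $\theta\,\mathcal N(0,\Gamma)$.

(2) Define $Y$ like $\overline Y$, with the same added jumps, but with the integrand $W^1_s$ in (6.21) replaced by $\tau_L(W^1_s)$. Then $\mathbb P(Y\ne\overline Y)\le2e^{-L^2/2}=2/n^2$. The martingale $Y$ has the identity as diffusion matrix, and its jump kernel is $\theta\,\mathcal N(m_t,S_t)$, where

$$(m_t,S_t)=\begin{cases}\big((0,a\tau_L(W^1_t)),\ \Gamma_t\big),&\text{if }t\le T,\\(0,\ \Gamma),&\text{if }t>T.\end{cases}$$

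Under each of these Gaussian laws, $y_1$ and $y_2/(aL)$ have bounded second moments. So (6.20) implies (6.12) for both $Y$ and $Y'$.

Let $X$ and $X'$ be given by (6.13), with $\lambda$ small. Both belong to $\mathcal S(\beta,r,A)$ and have constant invertible diffusion matrices. The variation distance between the laws of their observations is at most $2/n$, whereas $C(X)_1=0$ and $C(X')_1=-\lambda^2n^{-\gamma}/(2L)$. The argument leading to (6.19) now proves Theorem 3.3.

(3) We turn to Theorem 5.2. The class $\mathcal S_H(\beta,r,A)$ increases with $\beta$, and $2H<r/(2-r)$. So we may assume that $\beta>1$ is close enough to $1$ to have

$$2H\le\frac{(2-\beta)r}{2\beta-r},\qquad\text{that is,}\qquad z^{4-2\beta}\le n^{-2H}.$$

We still have $\gamma(\beta,r)<1/2$, and the Lévy process $X'$ satisfies (R-$H$). It thus suffices to prove that $X$ does too.

Denote by $\overline m_t$ and $\overline S_t$ the mean and covariance of the jump law of $X/\lambda$ at time $t$. They are copies of $m/\sqrt n$ and $S/n$, so $\|\overline m_t\|\le z$ and $\|\overline S_t\|\le6z^2$. The symbol of $X/\lambda$ is

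$$-\tfrac12\|w\|^2+z^{-\beta}\big(e^{\iota w\cdot\overline m_t-w^\top\overline S_tw/2}-1-\iota w\cdot\overline m_t\big).$$

In this range of means and covariances, the expression in parentheses is Lipschitz in $\overline m_t$ with constant $Kz\|w\|^2$, and in $\overline S_t$ with constant $\|w\|^2$. Hence the symbol of $X$ satisfies

$$|\psi_{t+s}(w)-\psi_t(w)|\le K\lambda^2z^{2-\beta}\|w\|^2Q_{t,s},\qquad Q_{t,s}=\frac{\|\overline m_{t+s}-\overline m_t\|}z+\frac{\|\overline S_{t+s}-\overline S_t\|}{z^2}\le K.$$

Suppose that $ns\le1$. The set of those $t$ for which $[t,t+s]$ contains a sampling time has measure at most $2ns$. For any other $t$, the interval $[t,t+s]$ contains a jump time with probability at most $ns$. If it contains none, then $Q_{t,s}$ is at most $Kns$ plus the absolute value of a Brownian increment with variance $ns$, because $t\mapsto E_t$ is Lipschitz. Therefore, for all $s\in(0,1)$,

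$$\int_0^{1-s}\mathbb EQ_{t,s}^2\,dt\le K(ns\wedge1)\le K(ns)^{2H}.$$

So the left-hand side of (2.3) is at most $K\lambda^4s^{2H}\|w\|^4$, and (R-$H$) holds for small $\lambda$. □

### 6.8. Proof of Theorem 5.1

Write $k=k_n$ and $\eta_n=\sqrt u+\sqrt{\varepsilon(1/n)}$. We will prove that

$$\mathbb E\Big|\widetilde C_n-C_1-\sum_{i=1}^nN^c_i\Big|\le A(nu^2)^{r/2-1}+\frac{K\eta_n}{\sqrt n}.\tag{6.22}$$

Since $\eta_n\le2$ and $\mathbb E|\sum_iN^c_i|\le A/\sqrt n$, this gives (a).

For (b), the right-hand side of (6.22) is $o(n^{-1/2})$, and $\sum_iN^c_i$ is the error of the realized covariance of $M^c$. By Theorem 5.4.2 of [4], for a continuous Itô martingale with $\int_0^1\|c_t\|^2dt<\infty$, this error multiplied by $\sqrt n$ converges stably in law to a conditionally centered Gaussian variable with variance (5.2). So (b) also follows from (6.22).

*Step* 1. Let $w$ be $w_+$ or $w_-$. We drop the sign when no confusion can arise. Put

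$$\Psi_i=\int_{I_i}\psi_t(w)\,dt,\qquad m_i=\exp(\iota w\cdot\Delta^n_iX-\Psi_i)-1.$$

By (H) we have $|\Psi_i|\le Ku^2$. The process $\exp(\iota w\cdot X_t-\int_0^t\psi_s(w)\,ds)$ is a local martingale (Corollary II.2.48 of [6]), and it is bounded. Therefore

$$|m_i|\le K,\qquad\mathbb E_i(m_i)=0,\qquad\mathbb E_i|m_i|^2=\mathbb E_i|e^{-\Psi_i}|^2-1\le Ku^2.\tag{6.23}$$

The Cauchy–Schwarz inequality and (2.3) give, for $1\le j<n$,

$$\sum_{i>j}\mathbb E|\Psi_i-\Psi_{i-j}|^2\le K\big(u^4j+u^2\varepsilon(j/n)\big).\tag{6.24}$$

A bar will denote the average over the current block $\mathcal B$. When $\mathcal B$ is not the first block, $\Psi^0$ denotes the average of the $\Psi_i$ over the preceding block, and $\sum'$ is a sum over all blocks but the first. Indices in the same or in adjacent blocks differ by at most $4k$, and $u^2k\ge1$. So Jensen's inequality and (6.24) yield

$$\sum_{\mathcal B}\sum_{i\in\mathcal B}\mathbb E|\Psi_i-\overline\Psi|^2+{\sum_{\mathcal B}}'\sum_{i\in\mathcal B}\mathbb E\big(|\Psi_{i-1}-\Psi^0|^2+|\overline\Psi-\Psi^0|^2\big)\le Ku^4k.\tag{6.25}$$

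*Step* 2. Here we linearize the logarithm. With $d_i=\Psi_i-\overline\Psi$ we have $\overline d=0$, hence

$$\widehat\varphi_{\mathcal B}=e^{\overline\Psi}\,\overline{(1+m)e^d}=e^{\overline\Psi}(1+y),\qquad\text{where }\big|y-\overline m-\overline{md}\big|\le K\,\overline{|d|^2}.$$

For large $n$ we have $|\overline\Psi|\le1/10$, and then $|\Lambda(e^{\overline\Psi}(1+y))-\operatorname{Re}(\overline\Psi+y)|\le K|y|^2$. This follows from Taylor's formula if $|y|\le1/4$, and from the boundedness of all terms otherwise. Consequently

$$\big|\Lambda(\widehat\varphi_{\mathcal B})-\operatorname{Re}(\overline\Psi+\overline m)\big|\le\big|\overline{md}\big|+K|\overline m|^2+K\,\overline{|d|^2}.\tag{6.26}$$

We multiply (6.26) by $|\mathcal B|/(nu^2)$, sum over the blocks and take expectations. By (6.23) and (6.25), the last two terms contribute at most $K(1/k+u^2k/n)$. In the first block we have $\mathbb E|\overline{md}|\le Ku^3$, which contributes at most $Kuk/n$. These three quantities are all at most $K\sqrt{u/n}$.

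In the other blocks we write

$$d_i=(\Psi_i-\Psi_{i-1})+(\Psi_{i-1}-\Psi^0)+(\Psi^0-\overline\Psi).$$

For the first piece, (6.23) and (6.24) with $j=1$ give

$$\sum_{i\ge2}\mathbb E|m_i(\Psi_i-\Psi_{i-1})|\le Ku^2\eta_n\sqrt n.$$

The second piece is $\mathcal F_{(i-1)/n}$-measurable, so its products with the $m_i$ are martingale differences. The third piece is constant over the block. Thus (6.23) and the Cauchy–Schwarz inequality give

$$\mathbb E\Big|\sum_{i\in\mathcal B}m_i(\Psi_{i-1}-\overline\Psi)\Big|\le Ku\Big(\sum_{i\in\mathcal B}\mathbb E\big(|\Psi_{i-1}-\Psi^0|^2+|\overline\Psi-\Psi^0|^2\big)\Big)^{1/2}.$$

There are at most $n/k$ blocks. So, by (6.25), the sum of these terms is at most $Ku\sqrt{n/k}\sqrt{u^4k}=Ku^3\sqrt n$. Collecting all contributions, for both signs, we obtain

$$\mathbb E\Big|\widetilde C_n-\frac1{2nu^2}\sum_{i=1}^n\operatorname{Re}(\Psi^-_i-\Psi^+_i)-\frac1n\sum_{i=1}^n\zeta_i\Big|\le\frac{K\eta_n}{\sqrt n},\qquad\zeta_i=\frac{\operatorname{Re}(m^-_i-m^+_i)}{2u^2}.\tag{6.27}$$

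*Step* 3. By the definition of the symbol,

$$\frac1{2nu^2}\sum_{i=1}^n\operatorname{Re}(\Psi^-_i-\Psi^+_i)-C_1=\frac1{nu^2}\int_0^1\!\!\int\sin(u\sqrt n\,x_1)\sin(u\sqrt n\,x_2)\,F_t(dx)\,dt.\tag{6.28}$$

The integrand is bounded in absolute value by $(nu^2|x_1x_2|)\wedge1\le(nu^2)^{r/2}(|x_1x_2|^{r/2}\wedge1)$. So (6.28) is at most $A(nu^2)^{r/2-1}$ in absolute value.

*Step* 4. It remains to compare $\zeta_i$ with $nN^c_i$. Let $\Psi^c_i$, $m^c_i$ and $\zeta^c_i$ be the variables obtained when $X$ is replaced by $M^c$. By (H) and the bound $|e^{\iota y}-1-\iota y|\le2|y|^\beta$, we have $|\Psi_i-\Psi^c_i|\le Kn^{\beta/2-1}$. By (6.1) and (6.6), we have

$$\mathbb E\big(|w\cdot\Delta^n_i(X-M^c)|^2\wedge1\big)\le Kn^{\beta/2-1}.$$

Since $\beta<2$, it follows that

$$\mathbb E|\zeta_i-\zeta^c_i|^2\le Ku^{-4}n^{\beta/2-1}\le Ku^4.$$

Next, put $G=\sqrt n\,\Delta^n_iM^c$ and $Q^\pm=n\int_{I_i}(c^{11}_t+c^{22}_t\pm2c^{12}_t)\,dt$. The latter variables are bounded, so

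$$\operatorname{Re}m^{c,\pm}_i=e^{u^2Q^\pm/2}\cos\big(u(G^1\pm G^2)\big)-1=\frac{u^2}2\big(Q^\pm-(G^1\pm G^2)^2\big)+O\big(u^4(1+\|G\|^4)\big).$$

As $G^1G^2-n\Delta^n_iC=nN^c_i$, we deduce that $|\zeta^c_i-nN^c_i|\le Ku^2(1+\|G\|^4)$. In view of (6.6), the martingale differences $\zeta_i-nN^c_i$ therefore have second moments at most $Ku^4$. Hence

$$\mathbb E\Big|\frac1n\sum_{i=1}^n\zeta_i-\sum_{i=1}^nN^c_i\Big|\le\frac{Ku^2}{\sqrt n}.$$

Together with (6.27) and Step 3, this proves (6.22). □
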